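\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ba}{\mathit{BA}}
\newcommand{\bp}{\mathit{BP}}

\title{The Banks Set May Be Almost Entirely\\ Dominated by the Bipartisan Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brandt and Grundbacher found a tournament that is partitioned into its Banks set and its bipartisan set. Each of its Banks winners dominates four ninths of the bipartisan set. We construct such partitions with at most $n$ alternatives in which this fraction is $O((\log\log n)^2/\log n)$, and show that it cannot be smaller than $1/\log_2(n+1)$. We also characterize the tournaments that occur as the bipartisan set of such a partition; the smallest has order $7$. Finally, we raise the lower bound on the order of a tournament in which the two sets are disjoint from $11$ to $22$.
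\end{abstract}

\section{Introduction}

The Banks set and the bipartisan set are tournament solutions that arise from two models of strategic behavior under majority rule. The first consists of the possible outcomes of sophisticated voting on amendment agendas \citep{Banks85}. The second is the support of the \emph{maximal lottery}, the equilibrium strategy of two parties competing for a majority \citep{LLL93}. We refer to \citet{Laslier97} for background.

\citet{LLL95} asked whether the two sets always have a common element. By exhaustive computer search, \citet{BDS15} showed that their \emph{separation index}, the least order of a tournament in which they are disjoint, is at least $11$. \citet{BG23} answered the question with a tournament of order $36$ that is partitioned into the two sets. The separation in that example is narrow. Every Banks winner dominates four of the nine alternatives in the bipartisan set, and its Copeland score is $17$, against a maximum of $19$. Copeland scores of Banks winners had been studied earlier by \citet{Moulin86} and \citet{LLL94}. To our knowledge, only constant upper bounds were known on the worst-case ratio between the best score in the Banks set and the best score overall.

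In this paper, we determine how strong the separation can be and for which bipartisan sets it can occur. Theorem~\ref{thm:main} provides tournaments of order at most $n$, again partitioned into the two sets, in which the maximal lottery beats every Banks winner with probability $1-O((\log\log n)^2/\log n)$. The error term is optimal up to the factor $(\log\log n)^2$. The ratio of Copeland scores tends to zero at the same rate. Both conclusions extend to the tournament equilibrium set and the minimal extending set, which are contained in the Banks set \citep{Schwartz90,BHS17}. Theorem~\ref{thm:char} shows that the only obstacle to a separation with a prescribed bipartisan set is a transitive subset of probability at least $1/2$, and it gives the exact extent of the strongest such separation. In particular, seven alternatives in the bipartisan set suffice, and fewer do not.

Our tournaments are large, and we do not improve the upper bound of $36$ on the separation index. Theorem~\ref{thm:lower} raises the lower bound to $22$, without the use of a computer.

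\section{Preliminaries}

Let $T=(A,{\succ})$ be a \emph{tournament}: $A$ is a finite non-empty set of alternatives, and $\succ$ is an asymmetric relation under which any two distinct alternatives are comparable. Its \emph{order} is $|A|$. We say that $x$ \emph{dominates} $y$ if $x\succ y$, and put $D(x)=\{y\colon x\succ y\}$ and $D[x]=D(x)\cup\{x\}$. The \emph{Copeland score} of $x$ is $|D(x)|$, and $T$ is \emph{regular} if all scores are equal. A set $B$ is \emph{dominated} by $x$ if $B\subseteq D(x)$. It is \emph{transitive} if it contains no $3$-cycle. A non-empty transitive set has a \emph{top} element, which dominates all its other elements. The \emph{Banks set} $\ba(T)$ consists of the top elements of the undominated transitive sets. Its members are the \emph{Banks winners}.

The \emph{maximal lottery} $p_T$ is the unique probability distribution on $A$ with $p_T(D(y))\le p_T(A\setminus D[y])$ for all $y\in A$. Its support is the \emph{bipartisan set} $\bp(T)$. It is known that $|\bp(T)|$ is odd and that the inequality is an equality precisely for $y\in\bp(T)$ \citep{LLL93,FR95,Laslier97}. Thus,
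\begin{equation}\label{eq:bp}
p_T(D[y])=\frac{1+p_T(y)}2\quad\text{if }y\in\bp(T),
\qquad
p_T(D[y])<\frac12\quad\text{otherwise.}
\end{equation}
We measure the separation of the two sets by
\[
\beta(T)=\max_{b\in\ba(T)}p_T(D[b]).
\]
An alternative drawn from $p_T$ dominates any given Banks winner with probability at least $1-\beta(T)$. By \eqref{eq:bp}, the two sets are disjoint if and only if $\beta(T)<1/2$. We call $T$ \emph{partitioned} if they are disjoint and their union is $A$. The tournament of \citet{BG23} is partitioned and has $\beta(T)=4/9$.

We need two standard lemmas. All logarithms are to base $2$.

\begin{lemma}\label{lem:basic}
Let $T$ be a tournament.
\begin{enumerate}
\item[(i)] Every dominated transitive set is dominated by a Banks winner.
\item[(ii)] If $\ba(T)\cap\bp(T)=\emptyset$, then $T$ has a partitioned subtournament with the same maximal lottery.
\end{enumerate}
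\end{lemma}

\begin{proof}
For (i), keep adding an alternative that dominates the current set. The set remains transitive, and the last alternative added is a Banks winner.

For (ii), delete an alternative outside $\ba(T)\cup\bp(T)$. The maximal lottery does not change. By (i), no dominated transitive set becomes undominated, so there are no new Banks winners. Repeat this until the tournament is partitioned.
\end{proof}

Every tournament of order $g$ has a transitive subset with more than $\log g$ elements, and some tournament of order $g$ has none with more than $2\log g+1$ elements \citep{EM64}.

\begin{lemma}\label{lem:regular}
For every odd $h\ge3$, there is a regular tournament of order $h$ whose transitive subsets have at most $4\log h$ elements.
\end{lemma}

\begin{proof}
Let $h=2g+1$, and let $G$ be a tournament of order $g$ whose transitive subsets have at most $2\log g+1$ elements. Take two alternatives $u,u'$ for each $u$ in $G$, and one further alternative $\infty$. Put $u\succ u'\succ\infty\succ u$ for every $u$, and $u\succ v\succ u'\succ v'\succ u$ whenever $u$ dominates $v$ in $G$. These cycles partition the edges, so the tournament is regular. It consists of two copies of $G$ and $\infty$, so its transitive subsets have at most $4\log g+3\le4\log h$ elements.
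\end{proof}

\section{The Results}

We first describe the idea behind the constructions. To keep a set $P$ out of the Banks set, it is natural to add a dominator for each transitive subset of $P$. \citet{BG23} proceed in this way, as did \citet{BCK13} in their counterexample to a conjecture of Schwartz. The new alternatives, however, create new transitive sets with top in $P$, which need dominators as well.

We divide this task among several layers, each responsible for a small part of $P$. An alternative carries a label, as well as a list of the labels it dominates in each earlier layer. This is modeled on the two lower indices of the alternatives in the example of Brandt and Grundbacher. Whenever an alternative lists a label, we also let it dominate the members of $P$ with that label. As a result, no alternative from a later layer that lies below $x\in P$ can defeat the dominator intended for $x$.

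\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For every sufficiently large $n$, there is a partitioned tournament $T$ of order at most $n$ such that $p_T$ is uniform on $\bp(T)$ and
\[
|D[b]|\le \frac{40(\log\log n)^2}{\log n}\,|\bp(T)|\qquad\text{for all }b\in\ba(T).
\]
In particular, $\beta(T)\le40(\log\log n)^2/\log n$.
\item[(ii)] For every tournament $T$ of order at most $n$ and every probability distribution $q$ on its alternatives, some Banks winner $b$ satisfies $q(D[b])\ge1/\log(n+1)$. In particular, $\beta(T)\ge1/\log(n+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $k$ be a large odd integer. By Lemma~\ref{lem:regular}, there is a regular tournament $H$ on a set $L$ of $k^3$ \emph{labels} whose transitive subsets have at most $12\log k$ elements. Let $\mathcal F$ be the family of these subsets, including the empty set. Partition $L$ into sets $L_1,\dots,L_k$ of size $k^2$. We define the layers
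\[
A_j=\{(j,\ell,F_0,\dots,F_{j-1})\colon \ell\in L,\ F_0,\dots,F_{j-1}\in\mathcal F\}
\qquad(1\le j\le k)
\]
and, with $m=|A_1|+\dots+|A_k|$ and $s=2m+1$,
\[
A_0=\{(0,\ell,i)\colon \ell\in L,\ 1\le i\le s\}.
\]
Let $A=A_0\cup\dots\cup A_k$. The second coordinate of an alternative $u$ is its label $\lambda(u)$.

Within a layer, alternatives with distinct labels are compared as their labels are in $H$. The $s$ alternatives of $A_0$ with a given label form a regular tournament. In the other layers, edges between alternatives with equal labels are arbitrary. For $v=(j,\ell,F_0,\dots,F_{j-1})$ with $j\ge1$, the edges to earlier layers are given by
\begin{alignat}{2}
v\succ u&\iff\lambda(u)\in F_i &&\text{for }u\in A_i,\ 1\le i<j,\label{eq:layers}\\
v\succ u&\iff\lambda(u)\in L_j\cup F_0\cup\dots\cup F_{j-1}\qquad&&\text{for }u\in A_0.\label{eq:base}
\end{alignat}
This defines a tournament $T$.

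We first determine its bipartisan set. By \eqref{eq:base}, every $v\notin A_0$ satisfies
\begin{equation}\label{eq:degree}
|D[v]|\le s(k^2+12k\log k)+m=\frac{1+o(1)}{k}\,|A_0|.
\end{equation}
For large $k$, this is less than $|A_0|/2$. Since $A_0$ induces a regular tournament, the uniform distribution on $A_0$ is the maximal lottery, and $\bp(T)=A_0$.

Next, let $B$ be a transitive set with top $x\in A_0$. Put $\ell=\lambda(x)$, and let $j$ be the index with $\ell\in L_j$. For $0\le i<j$, the set $F_i=\lambda(B\cap A_i)$ is transitive in $H$. Hence,
\[
v=(j,\ell,F_0,\dots,F_{j-1})
\]
is an alternative. We claim that it dominates $B$. By \eqref{eq:layers} and \eqref{eq:base}, it dominates $B\cap A_i$ for all $i<j$. The set $B\cap A_j$ is empty, because every member of $A_j$ dominates $x$ by \eqref{eq:base}. Finally, consider $w=(j',\ell',F'_0,\dots,F'_{j'-1})\in B$ with $j'>j$. As $x\succ w$, rule \eqref{eq:base} gives $\ell\notin F'_j$. Rule \eqref{eq:layers} then gives $v\succ w$. This proves the claim, so $\ba(T)\cap A_0=\emptyset$.

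It remains to estimate the order. We have $|\mathcal F|\le(k^3+1)^{12\log k}$, $m\le k^4|\mathcal F|^k$, and $|A|\le4k^3m$. Therefore,
\[
\log|A|\le(36+o(1))\,k(\log k)^2.
\]
Let $k$ be the largest odd integer not exceeding $\log n/(37(\log\log n)^2)$. For large $n$, we have $|A|\le n$, and the coefficient of $|A_0|$ in \eqref{eq:degree} is at most $40(\log\log n)^2/\log n$. The subtournament provided by Lemma~\ref{lem:basic}(ii) has all the required properties.

(ii) We apply the usual halving argument for dominating sets \citep{Erdos63} inside the Banks set. Let $W_0=\ba(T)$. As long as $W_{i-1}\ne\emptyset$, choose $b_i\in W_{i-1}$ with the fewest dominators in $W_{i-1}$, and let $W_i$ be the set of these dominators. Then $|W_i|+1\le(|W_{i-1}|+1)/2$, so $W_t=\emptyset$ for some $t\le\log(n+1)$. The set $\{b_1,\dots,b_t\}$ is transitive, and no Banks winner dominates it. By Lemma~\ref{lem:basic}(i), it is undominated. Hence, $D[b_1],\dots,D[b_t]$ cover $A$, and one of them has probability at least $1/t$.
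\end{proof}

Some alternative always has Copeland score at least $(|A|-1)/2$. Part (i), together with part (ii) for uniform $q$, thus shows that the worst-case ratio between the best score in the Banks set and the best score overall, among tournaments of order between $2$ and $n$, is $(\log n)^{-1+o(1)}$.

We now prescribe the tournament induced by the bipartisan set. Such a tournament $H$ is necessarily \emph{positive}, meaning that $p_H$ has full support \citep{FR95}. Let $\tau(H)$ be the largest probability that $p_H$ assigns to a transitive set. \citet{BG23} observed, for uniform lotteries, that a transitive majority within the bipartisan set rules out a separation. The next theorem shows that transitive sets are the only obstacle. Its proof iterates the counting idea of \citet{BCK13}.

\begin{theorem}\label{thm:char}
Let $H$ be a positive tournament.
\begin{enumerate}
\item[(i)] If $\bp(T)$ induces $H$, then $\beta(T)\ge\tau(H)$. In particular, $\ba(T)$ and $\bp(T)$ intersect if $\tau(H)\ge1/2$.
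\item[(ii)] If $\tau(H)<1/2$, there is a partitioned tournament $T$ such that $\bp(T)$ induces $H$ and $\beta(T)=\tau(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The lottery $p_T$ agrees with $p_H$ on $\bp(T)$. Every non-empty transitive set lies in $D[b]$ for some Banks winner $b$: take its top if it is undominated, and use Lemma~\ref{lem:basic}(i) otherwise.

(ii) Let $A_0=\{x_1,\dots,x_k\}$ be the set of alternatives of $H$, and let $h$ be a large integer. We add layers $A_1,\dots,A_k$ in turn. For each transitive set $F\subseteq A_0\cup\dots\cup A_{j-1}$ with top $x_j$, the layer $A_j$ contains $h$ new alternatives, each of which dominates precisely the members of $F$ among the earlier layers. The edges within $A_j$ are chosen so that its transitive subsets have at most $2\log|A_j|+1$ elements.

Let $n_j=|A_0\cup\dots\cup A_j|$, and let $\sigma_j$ be the size of a largest transitive subset of this union. Then
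\[
n_j\le n_{j-1}+h(n_{j-1}+1)^{\sigma_{j-1}}
\quad\text{and}\quad
\sigma_j\le\sigma_{j-1}+2\log n_j+1.
\]
By induction on $j$, both $\log n_j$ and $\sigma_j$ are bounded by polynomials in $\log h$ that depend only on $j$ and $k$. We may therefore choose $h$ such that $h>\sigma_k^2$.

Each new alternative dominates a transitive subset of $A_0$, which has probability at most $\tau(H)<1/2$. So $p_H$ remains the maximal lottery, and $A_0$ is the bipartisan set.

Let $B$ be a transitive set with top $x_j$. It avoids $A_j$, whose members all dominate $x_j$. At least $h$ members of $A_j$ dominate $B\cap(A_0\cup\dots\cup A_{j-1})$. At most $\sigma_k$ elements of $B$ lie in later layers, and each of them dominates at most $\sigma_k$ members of $A_j$. Since $h>\sigma_k^2$, some member of $A_j$ dominates all of $B$. Hence, $A_0$ contains no Banks winner. Lemma~\ref{lem:basic}(ii) yields a partitioned tournament $T$ with $\beta(T)\le\tau(H)$, and equality follows from (i).
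\end{proof}

\begin{corollary}\label{cor:seven}
There is a partitioned tournament with $|\bp(T)|=k$ if and only if $k$ is odd and at least $7$. The least value of $\beta(T)$ among these tournaments is $\Theta((\log k)/k)$.
\end{corollary}

\begin{proof}
Let $H$ be positive with $\tau(H)<1/2$. By \eqref{eq:bp}, an alternative $x$ together with the alternatives it dominates has probability greater than $1/2$, and so does $x$ together with its dominators. Hence, $x$ dominates a $3$-cycle and is dominated by all members of another. The order of $H$, which is odd, is thus at least $7$.

Conversely, consider the regular tournament on $\mathbb Z_7$ in which $x\succ y$ if $y-x\in\{1,2,4\}$. Each $D(x)$ is a $3$-cycle, so $\tau=3/7$. If an alternative is replaced by a $3$-cycle of copies, the copies share its probability equally, and $\tau$ does not increase. Theorem~\ref{thm:char} therefore applies for every odd $k\ge7$.

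The upper bound on the least value of $\beta(T)$ follows from Lemma~\ref{lem:regular} and Theorem~\ref{thm:char}. For the lower bound, remove transitive sets of size at least $\frac12\log k$ from $H$ until fewer than $\sqrt k$ alternatives remain. This partitions $H$ into at most $2k/\log k+\sqrt k$ transitive sets, one of which has probability $\Omega((\log k)/k)$.
\end{proof}

We finally turn to the separation index.

\begin{theorem}\label{thm:lower}
The Banks set and the bipartisan set intersect in every tournament of order at most $21$.
\end{theorem}

For the proof, fix a tournament $T$ in which $P=\bp(T)$ and $Q=\ba(T)$ are disjoint, and write $p=p_T$. For $x\in P$ and $b\in Q$, put
\[
P^+(x)=P\cap D(x),\qquad P^-(x)=P\setminus D[x],\qquad S_b=P\cap D(b).
\]
By \eqref{eq:bp} and Lemma~\ref{lem:basic}(i), the following properties hold.
\begin{enumerate}
\item[(P1)] $p(P^+(x))=p(P^-(x))=(1-p(x))/2$ for all $x\in P$.
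\item[(P2)] $p(S_b)<1/2$ for all $b\in Q$.
\item[(P3)] Every transitive subset of $P$ is contained in some $S_b$.
\end{enumerate}
These properties are preserved when all edges within $P$ are reversed. Whatever we deduce from them about $P^+(x)$ therefore also holds for $P^-(x)$.

Call a pair of distinct alternatives in $P$ \emph{tight} if it is contained in $S_b$ for exactly two $b\in Q$. Let $W^\pm(x)$ be the set of all $z\in P^\pm(x)$ for which $\{x,z\}$ is tight, and let $w^\pm(x)=p(W^\pm(x))$.

\begin{lemma}\label{lem:tight}
Every pair in $P$ is contained in $S_b$ for at least two $b\in Q$. If $W^+(x)\neq\emptyset$, there are pairwise disjoint non-empty sets $X,Y,Z\subseteq P^+(x)$ such that
\begin{enumerate}
\item[(a)] $Z\subseteq W^+(x)\subseteq Y\cup Z$,
\item[(b)] $p(Y)>p(x)/2$ and $p(X)>p(Y)+p(Z)/2$, and
\item[(c)] if $Y\subseteq W^+(x)$, then $p(P^+(x)\setminus(X\cup Y))>p(X)$.
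\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in P^+(x)$, and put
\[
U=P^-(x)\cap P^-(z),\qquad M=P^+(x)\cap P^-(z),\qquad V=P^+(x)\cap P^+(z).
\]
By (P1) and (P2), a set $S_b$ containing $x$ and $z$ contains neither $U\cup M$ nor $M\cup V$. Adding one or two elements from the same set $U$, $M$, or $V$ to $\{x,z\}$ gives a transitive set. By (P3), at least two of the sets $S_b$ thus contain $\{x,z\}$.

Suppose that the pair is tight. Then each of $U$, $M$, and $V$ lies within one of the two sets. Otherwise, we could pick an element missed by each of them and obtain a transitive set that violates (P3). We can therefore name the two sets $S_b$ and $S_c$, in a unique way, so that $U\cup V\subseteq S_b$ and $M\subseteq S_c$. We call $(b,c)$ the \emph{type} of $z$.

For each $a\in Q$ with $x\in S_a$, let $N_a=P^+(x)\setminus S_a$. By (P1) and (P2), $p(N_a)>p(x)/2$. If $z$ has type $(b,c)$, then $N_b\subseteq M$ and $N_c\subseteq V$, so these two sets are disjoint. Since $S_b$ also contains $U$, we even have
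\[
p(N_b)>p(U)+p(x)/2=p(V)+p(z)/2.
\]
The equality follows from (P1), applied to $P^-(z)=U\cup M\cup\{x\}$ and $P^+(x)=M\cup V\cup\{z\}$. Let $Z$ be the set of all alternatives of type $(b,c)$. It is disjoint from $N_b$ and $N_c$. As
\[
\sum_{z\in Z}p(z)\bigl(p(Z\cap P^+(z))+p(z)/2\bigr)=p(Z)^2/2,
\]
some $z\in Z$ satisfies $p(Z\cap P^+(z))+p(z)/2\ge p(Z)/2$. For this $z$, the set $V$ contains both $N_c$ and $Z\cap P^+(z)$. Hence,
\begin{equation}\label{eq:type}
p(N_b)>p(N_c)+p(Z)/2.
\end{equation}

Now let $z\succ z'$ have distinct types $(b,c)$ and $(b',c')$. Then $z'\in S_b$ and $z\in S_{c'}$, so $b\in\{b',c'\}$ and $c'\in\{b,c\}$. Since the types differ, $b=c'$. The interval $[p(N_c),p(N_b)]$ thus ends where $[p(N_{c'}),p(N_{b'})]$ begins. By \eqref{eq:type}, these intervals have positive length, and three such intervals cannot pairwise abut. So there is either a single type $(b,c)$, or there are two types $(b,c)$ and $(a,b)$ with $p(N_a)>p(N_b)>p(N_c)$.

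Let $X=N_b$ and $Y=N_c$, and let $Z$ be the set of alternatives of type $(b,c)$. Alternatives of type $(a,b)$ lie outside $S_c$, which gives (a). We have already shown (b). If $Y\subseteq W^+(x)$, all members of $Y$ have type $(a,b)$. Then $N_a$ is disjoint from $X\cup Y$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show that $|P|+|Q|\ge22$. If $W^+(x)\ne\emptyset$, Lemma~\ref{lem:tight} yields
\[
\frac{1-p(x)}2\ge p(X)+p(Y)+p(Z)>2p(Y)+\frac32p(Z)>\frac32w^+(x)+\frac{p(x)}4.
\]
Consequently,
\begin{equation}\label{eq:w}
w^\pm(x)<\frac13-\frac{p(x)}2.
\end{equation}
As $p(x)<1/2$, this also holds when $W^\pm(x)$ is empty. Let $r(x)$ be the number of $b\in Q$ with $x\in S_b$. Summing $p(S_b\setminus\{x\})$ over these $b$, we obtain
\begin{equation}\label{eq:r}
r(x)\Bigl(\frac12-p(x)\Bigr)>3(1-p(x))-w^+(x)-w^-(x)>\frac73-2p(x).
\end{equation}
It follows that $r(x)\ge5$, that $r(x)\ge6$ if $p(x)\ge1/18$, and that $r(x)\ge7$ if $p(x)\ge1/6$. On the other hand,
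\begin{equation}\label{eq:average}
\sum_{x\in P}p(x)r(x)=\sum_{b\in Q}p(S_b)<\frac{|Q|}2.
\end{equation}
Thus, $|Q|\ge11$, which settles the case $|P|\ge11$.

As in the proof of Corollary~\ref{cor:seven}, each set $P^\pm(x)$ contains a $3$-cycle, so only $|P|=7$ and $|P|=9$ remain. If $|P|=7$, then $P$ induces a regular tournament and $p$ is uniform on $P$. There are $21$ transitive triples, and each $S_b$ has at most three elements. Hence, $|Q|\ge21$.

Let $|P|=9$, and suppose for a contradiction that $|Q|\le12$. Call $x\in P$ \emph{light} if $r(x)=5$, and \emph{heavy} if $p(x)\ge1/6$. Suppose that there are $i$ light alternatives, of total probability $\alpha$, and $j$ heavy ones, of total probability $\eta$. By \eqref{eq:average}, $6-\alpha+\eta<6$. So $i\ge1$ and
\[
\frac j6\le\eta<\alpha<\frac i{18}.
\]
Summing all probabilities now gives $1<2i/18+(9-i-j)/6$. Thus, $3j<i$ and $i+3j<9$, which means that either $j=0$, or $j=1$ and $i\le5$.

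Let $x$ be a light alternative of largest probability. By \eqref{eq:r} and \eqref{eq:w},
\begin{equation}\label{eq:light}
w^+(x)+w^-(x)>\frac12+2p(x)
\quad\text{and}\quad
w^\pm(x)>\frac16+\frac52p(x).
\end{equation}
We claim the following for $P^+(x)$ and, by symmetry, for $P^-(x)$.
\begin{enumerate}
\item[(A)] If $|P^+(x)|=3$, then $P^+(x)$ contains a heavy alternative. If also $w^+(x)>1/4$, it contains two.
\item[(B)] If $|P^+(x)|=4$ and $w^+(x)>1/4$, then $P^+(x)$ contains a heavy alternative.
\end{enumerate}
Take $X$, $Y$, and $Z$ from Lemma~\ref{lem:tight}. If they cover $P^+(x)$, then (b) gives
\[
(1-p(x))/2<3p(X)-p(Y)<3p(X)-p(x)/2,
\]
and so $p(X)>1/6$.

In case (A), the three sets are singletons that cover $P^+(x)$, so the member of $X$ is heavy. If $w^+(x)>1/4$, the member of $Z$ is heavy as well, because either $W^+(x)=Z$, or $Y\subseteq W^+(x)$ and (c) gives $p(Z)>p(X)$.

In case (B), assume that no member of $P^+(x)$ is heavy. Then $|W^+(x)|\ge2$. If $|X|=1$, then $p(X)<1/6$, so the three sets do not cover $P^+(x)$ and are all singletons. If $|X|=2$, then $Y$ and $Z$ are singletons contained in $W^+(x)$, and (c) gives $p(X)<p(Z)$. Either way, both $p(X)$ and $p(Z)$ are less than $1/6$. Hence,
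\[
w^+(x)\le p(Y)+p(Z)<p(X)+p(Z)/2<1/4,
\]
a contradiction. This proves the claim.

The sets $P^+(x)$ and $P^-(x)$ have sizes $3$ and $5$, in some order, or both have size $4$. If $j=0$, then (A) excludes the first possibility, while (B) and \eqref{eq:light} exclude the second. If $j=1$, then $p(x)\ge\alpha/5>1/30$, so both $w^+(x)$ and $w^-(x)$ exceed $1/4$ by \eqref{eq:light}. Now (A) and (B) yield two heavy alternatives, which is again a contradiction. Therefore, $|Q|\ge13$.
\end{proof}

Two gaps remain. Theorem~\ref{thm:lower} and the example of \citet{BG23} place the separation index between $22$ and $36$. Our lower bound only uses transitive subsets of the bipartisan set, so taking into account transitive sets that also contain Banks winners may improve it. It is also open whether the factor $(\log\log n)^2$ in Theorem~\ref{thm:main} is needed.

\end{document}
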